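\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\E}{\mathbf{E}}

\begin{document}
\title{A Short Proof That Q-Learning Designs Near-Optimal\\ Zero-Delay Codes for Markov Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A zero-delay code must reproduce each source symbol as soon as it is emitted.
Cregg, Linder, and Y\"uksel showed that, for a finite-alphabet Markov source,
Q-learning on a quantized space of beliefs yields codes whose average distortion
is arbitrarily close to the optimum. Their proof uses filter stability, unique
ergodicity of the belief process, a general theorem on quantized Q-learning, and
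the vanishing discount method. We give a short proof, for the same algorithm and
under the same assumptions, that uses none of these. A random quantizer
occasionally reveals the source symbol exactly, so during training the belief is
a positive recurrent chain on a countable set. The discounted value function is
an infimum of linear functions, which controls the quantization error and, by
Jensen's inequality, the average distortion. The proof also gives explicit
bounds on the required quantization level.
\end{abstract}

\section{Introduction}
\subsection{Zero-Delay Lossy Coding}

A source is to be described over a noiseless channel of fixed rate, and neither
the encoder nor the decoder may wait for future symbols. We consider the design
of such codes by reinforcement learning, in the setting of \cite{CLY}.

\subsubsection*{Notation}
The set of probability vectors on a finite set $\X$ is $\cP(\X)$. Its elements
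are row vectors and are called \emph{beliefs}. For a function on a finite set,
$\|\cdot\|$ is the maximum norm.

\medskip
The source $\{X_t\}_{t\ge0}$ is an irreducible and aperiodic Markov chain on a
set $\X$ of $m$ symbols, with transition matrix $P(x'|x)$ and invariant
distribution $\zeta$. At time $t$ the encoder sends a symbol
$q_t\in\{1,\dots,M\}$, which may be any function of $X_0,\dots,X_t$ and
$q_0,\dots,q_{t-1}$. The decoder outputs $\hat X_t$, a function of
$q_0,\dots,q_t$ with values in a finite set $\hat\X$. The distortion measure is
$d:\X\times\hat\X\to[0,D]$. For $X_0\sim\pi$ and $\beta\in(0,1)$, the average
and discounted distortions of an encoder--decoder pair are
\[
\limsup_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\E\,d(X_t,\hat X_t)
\qquad\text{and}\qquad
\sum_{t=0}^\infty\beta^t\,\E\,d(X_t,\hat X_t).
\]
Their infima over decoders, for a given encoder $\gamma$, are $J(\pi,\gamma)$
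and $J_\beta(\pi,\gamma)$. Their infima over all pairs are $J^*(\pi)$ and
$J^*_\beta(\pi)$. We take $M\ge2$; the degenerate case $M=1$ is covered by a
remark in Section~\ref{sec:proofs}.

\subsection{Literature Review}

Witsenhausen \cite{Wit} and Walrand and Varaiya \cite{WV} determined the
structure of optimal codes over a finite horizon. Wood, Linder, and Y\"uksel
\cite{WLY} proved that over an infinite horizon it is optimal to choose each
quantizer as a fixed function of the decoder's belief.

The algorithm and the near-optimality theorems below are due to Cregg, Linder,
and Y\"uksel \cite{CLY}. Their proof first deduces unique ergodicity of the
belief process from a filter stability theorem, and analyzes the support of the
invariant measure. It then applies the quantized Q-learning theorem of Kara,
Saldi, and Y\"uksel \cite{KSY}. Finally, it passes to average distortion by the
vanishing discount method, using the coupling estimate \cite[Lemma~1]{WLY}.
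Related tools have since been applied to noisy channels \cite{CAY}, to joint
coding and control \cite{HCY}, and to partially observed control
\cite{KY,DKY}.

The devices in our proof have the following sources. Optimizing the encoder
against a fixed decoder is Witsenhausen's argument \cite{Wit}. Writing a value
function as an infimum of linear functions is standard in partially observed
control \cite{SS}. An observation that resets the filter is a familiar device
for hidden Markov chains; see the unambiguous symbols of \cite{HM} and the more
general rank one condition of \cite{KR}. The description of the Q-learning limit
as the fixed point of an averaged operator appears in \cite{SJJ,KSY,KY}. We also
follow \cite{KY} in treating the iterates as running averages, but replace the
error decomposition used there by a single $\limsup$ inequality. The error
estimates for state aggregation and for greedy policies are those of \cite{TVR}
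and \cite{SY}. Our use of Jensen's inequality expresses the fact that a code for
a stationary source can always restart, which also underlies the periodic codes
of \cite[Theorem~4]{WLY}. Concavity has been used differently in average cost
problems, namely to bound the span of the discounted value function; see
\cite{Hsu} and its references.

\subsection{Contributions}

Our contribution is a self-contained proof of Theorems~1 and~2 of \cite{CLY}.
Two observations account for its brevity.
\begin{itemize}
\item Under uniform exploration the belief returns \emph{exactly} to a fixed row
of $P$ in finite mean time. The strong law for countable Markov chains therefore
replaces filter stability and unique ergodicity.
\item Under any policy started from $\zeta$, the belief $\pi_t$ has mean $\zeta$,
so concavity gives $\E J^*_\beta(\pi_t)\le J^*_\beta(\zeta)$. This inequality
replaces the coupling estimate and the average cost optimality theory.
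\end{itemize}
We use only textbook facts about Markov chains and the contraction mapping
theorem. The resulting error bounds are of order $1/n$ in the quantization level
$n$, with constants that do not depend on $P$.

Section~\ref{sec:design} states the algorithm and the theorems.
Sections~\ref{sec:mdp} and~\ref{sec:explore} prove three lemmas, from which
Section~\ref{sec:proofs} deduces the theorems. The Appendix, which is not needed
for the proofs, shows that a convention on ties made in \cite{CLY} cannot simply
be dropped.

\section{Near-Optimal Design of Zero-Delay Codes}\label{sec:design}

Let $\cQ$ be the set of all \emph{quantizers} $Q:\X\to\{1,\dots,M\}$. The
\emph{cells} of $Q$ are the sets $Q^{-1}(i)$. For a belief $\pi$ and a set
$A\subset\X$ with $\pi(A)>0$, define the Bayes update $F$ and the one-step cost
$c$ by
\[
F(\pi,A)=\frac1{\pi(A)}\sum_{x\in A}\pi(x)P(\,\cdot\,|x),
\qquad
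c(\pi,Q)=\sum_{i=1}^M\min_{\hat x\in\hat\X}\sum_{x\in Q^{-1}(i)}\pi(x)d(x,\hat x).
\]
Given $X_0\sim\pi_0$ and quantizers $Q_0,Q_1,\dots$, the channel symbols and
beliefs are generated by
\begin{equation}\label{eq:update}
q_t=Q_t(X_t),\qquad \pi_{t+1}=F\bigl(\pi_t,Q_t^{-1}(q_t)\bigr).
\end{equation}
A \emph{stationary policy} is a map $\gamma:\cP(\X)\to\cQ$. It defines an
encoder through $Q_t=\gamma(\pi_t)$.

For $n\ge1$, let $\cP_n(\X)$ be the grid of beliefs whose coordinates are
multiples of $1/n$. A \emph{nearest neighbor} of $\pi$ is a grid point at minimal
Euclidean distance from $\pi$. Let $\hat\pi$ be the nearest neighbor selected by
an arbitrary fixed rule.

\medskip
\noindent\underline{\textbf{Algorithm 1: Quantized Q-learning}} \cite{CLY}

\noindent Fix $\beta\in(0,1)$, $n\ge1$, and any belief $\pi_0$. Run the source
from $X_0\sim\pi_0$, and start with the table $\sQ_0\equiv0$ on
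$\cP_n(\X)\times\cQ$. For $t=0,1,\dots$:
\begin{enumerate}
\item Draw $Q_t$ uniformly from $\cQ$, independently of the source and of earlier
draws. Compute $\pi_{t+1}$ by \eqref{eq:update}.
\item Let $k$ be the number of times $s\le t$ with
$(\hat\pi_s,Q_s)=(\hat\pi_t,Q_t)$. Leaving all other entries unchanged, set
\begin{equation}\label{eq:Q}
\sQ_{t+1}(\hat\pi_t,Q_t)=\frac{k}{k+1}\,\sQ_t(\hat\pi_t,Q_t)
+\frac1{k+1}\Bigl[c(\pi_t,Q_t)+\beta\min_{Q\in\cQ}\sQ_t(\hat\pi_{t+1},Q)\Bigr].
\end{equation}
\end{enumerate}

Let $R$ be the set of grid points that $\{\hat\pi_t\}$ visits infinitely often.
When the learned code is used, ties between nearest neighbors are resolved in
favor of $R$. Thus $\tilde\pi$ denotes any nearest neighbor of $\pi$, taken in
$R$ whenever this is possible. This is the convention adopted in
\cite[Section~IV-B]{CLY}, where $R$ is called $\cP_n^\phi(\X)$. If $\pi$ has only
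one nearest neighbor, then $\tilde\pi=\hat\pi$.

\begin{theorem}[Discounted distortion]\label{thm:disc}
For all $\beta\in(0,1)$ and $n\ge1$, the tables $\sQ_t$ converge almost surely to
a limit $\sQ^*$. Almost surely, every stationary policy with
\begin{equation}\label{eq:policy}
\gamma_{\beta,n}(\pi)\in\argmin_{Q\in\cQ}\sQ^*(\tilde\pi,Q)
\end{equation}
satisfies
\[
J_\beta(\zeta,\gamma_{\beta,n})\le J^*_\beta(\zeta)+\frac{2mD}{n(1-\beta)^3}.
\]
\end{theorem}

The second theorem is the main result.

\begin{theorem}[Average distortion]\label{thm:avg}
For every $\epsilon>0$ there is $\beta_0<1$ such that, for all
$\beta\in(\beta_0,1)$ and all $n>4mD/(\epsilon(1-\beta)^2)$, almost surely every
policy \eqref{eq:policy} satisfies
\[
J(\zeta,\gamma_{\beta,n})\le J^*(\zeta)+\epsilon.
\]
\end{theorem}

\emph{Remark:} In both theorems, ``almost surely'' refers to the training run.
The distortions are those of the resulting fixed code on a source started from
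$\zeta$, and they are compared with the infimum over all zero-delay codes.

\section{Zero-Delay Coding as a Markov Decision Process}\label{sec:mdp}

Suppose that the $Q_t$ are chosen by a stationary policy or as in Algorithm~1.
By Bayes' rule and induction, $\pi_t$ is the conditional law of $X_t$ given
$Q_0,\dots,Q_t$ and $q_0,\dots,q_{t-1}$. Given these variables, the conditional
mean of $g(\pi_{t+1})$, for a bounded function $g$, is therefore
$Kg(\pi_t,Q_t)$, where
\[
Kg(\pi,Q)=\sum_{A}\pi(A)\,g\bigl(F(\pi,A)\bigr)
\]
and $A$ runs over the cells of $Q$ with $\pi(A)>0$. In particular, $\{\pi_t\}$ is
a Markov chain under Algorithm~1. Under a stationary policy, the best decoder
incurs expected distortion $\E\,c(\pi_t,Q_t)$ at each time $t$.

Fix $\beta$ and $n$, and put
\[
V=J^*_\beta,\qquad W=c+\beta KV,\qquad L=\frac D{1-\beta},\qquad \rho=\frac{mL}{2n}.
\]

\begin{lemma}\label{lem:value}
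The function $V$ is concave, and $V(\pi)=\min_QW(\pi,Q)$. If $y$ is any nearest
neighbor of $\pi$, then $|W(\pi,Q)-W(y,Q)|\le\rho$ for every $Q$, and hence
$|V(\pi)-V(y)|\le\rho$.
\end{lemma}

\begin{IEEEproof}
For a decoder $\delta$, let $v_\delta(x)\in[0,L]$ be the infimum of the
discounted distortion over all encoders when $X_0=x$. The encoder sees $X_0$, so
it can be optimized separately for each $x$. Thus
\begin{equation}\label{eq:linear}
V(\pi)=\inf_\delta\sum_x\pi(x)v_\delta(x),
\end{equation}
which is concave in $\pi$.

A decoder $\delta$ consists of a free choice, for each first channel symbol $i$,
of a reproduction $\hat x_i$ and a decoder $\delta_i$ for the times $t\ge1$. By
the Markov property, an encoder that sends $i$ and then sees $X_1=x'$ faces the
problem whose value is $v_{\delta_i}(x')$. Hence $v_\delta(x)=\min_iw_i(x)$, where
\[
w_i(x)=d(x,\hat x_i)+\beta\sum_{x'}P(x'|x)v_{\delta_i}(x')\in[0,L].
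\]
For a fixed $Q$, we may minimize over each $\hat x_i$ and each $\delta_i$
separately. By \eqref{eq:linear}, this gives
\begin{equation}\label{eq:W}
\inf_\delta\sum_x\pi(x)w_{Q(x)}(x)=c(\pi,Q)+\beta KV(\pi,Q)=W(\pi,Q).
\end{equation}
Choosing an index $i$ for each $x$ is the same as choosing $Q$. Minimizing
\eqref{eq:W} over $Q$ therefore yields $V(\pi)=\min_QW(\pi,Q)$.

By \eqref{eq:W}, $W(\cdot,Q)$ is an infimum of linear functions with coefficients
in $[0,L]$, so $|W(\pi,Q)-W(y,Q)|\le\frac L2\|\pi-y\|_1$. Rounding each
coordinate of $\pi$ suitably up or down gives a grid point within $1/n$ of $\pi$
in every coordinate. Thus a nearest neighbor $y$ satisfies
$\|\pi-y\|_1\le\sqrt m\,\|\pi-y\|_2\le m/n$.
\end{IEEEproof}

\section{Regeneration Under Uniform Exploration}\label{sec:explore}

We use the following standard result \cite[Theorems~1.7.7 and~1.10.2]{Norris}. An
irreducible Markov chain on a countable set has an invariant distribution if and
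only if some state has finite mean return time. Such a chain is called
\emph{positive recurrent}. Its invariant distribution is unique and strictly
positive, and the \emph{strong law} holds: from any initial state, the time
averages of a bounded function converge almost surely to its invariant mean.

\subsection{Recurrence of the Belief}

Fix a symbol $x_*$ and let $\sigma=P(\,\cdot\,|x_*)$. Let $S$ be the countable
set of beliefs obtained from $\sigma$ by finitely many updates
$\pi\mapsto F(\pi,A)$ with $\pi(A)>0$. Since $M\ge2$, every nonempty
$A\subset\X$ is a cell of some quantizer. Hence $S$ is exactly the set of beliefs
that Algorithm~1 can reach from $\sigma$.

\begin{lemma}\label{lem:regen}
\begin{enumerate}
\item[(i)] Under Algorithm~1, for any $\pi_0$, the chain $\{\pi_t\}$ almost surely
enters $S$ and stays there. On $S$ it is irreducible and positive recurrent.
Consequently $R=\{\hat\pi:\pi\in S\}$ almost surely.
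\item[(ii)] Every belief that can occur under a stationary policy started from
$\zeta$ has a nearest neighbor in $\{\hat\pi:\pi\in S\}$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(i) Choose $\ell\ge1$ and $p>0$ such that all entries of $P^\ell$ are at least
$p$. Choose a quantizer $Q_*$ having $\{x_*\}$ as a cell. If $X_\ell=x_*$ and
$Q_\ell=Q_*$, then $\pi_{\ell+1}=\sigma$. This event has probability at least
$p/|\cQ|$, whatever $\pi_0$ is. By the Markov property, the first time $t\ge1$
with $\pi_t=\sigma$ has mean at most $(\ell+1)|\cQ|/p$ from every initial belief.
Since $S$ is the set of states reachable from $\sigma$, the claims follow.

(ii) Taking $A=\X$ repeatedly shows that $\sigma P^k\in S$ for all $k$. As
$\sigma P^k\to\zeta$, the closure $\overline S$ contains $\zeta$. The map
$F(\cdot,A)$ is continuous on the relatively open set $\{\pi:\pi(A)>0\}$, so
$\overline S$ is closed under updates because $S$ is. Thus every belief $\pi$ in
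question is a limit of beliefs $\mu_j\in S$. The grid is finite, so along a
subsequence $\hat\mu_j$ is a constant $y$. This $y$ is also a nearest neighbor of
the limit $\pi$.
\end{IEEEproof}

\subsection{Convergence of the Learned Table}

\begin{lemma}\label{lem:learn}
Almost surely, $\sQ_t$ converges to a limit $\sQ^*$, and
\[
|\sQ^*(y,Q)-W(y,Q)|\le\frac{1+\beta}{1-\beta}\,\rho
\qquad\text{for all }(y,Q)\in R\times\cQ.
\]
\end{lemma}

\begin{IEEEproof}
Entries outside $R\times\cQ$ are updated only finitely often, so they converge.
From now on all tables, including $W$, are restricted to $R\times\cQ$.

Let $\phi$ be the invariant distribution on $S$. For $y\in R$, let $\phi_y$ be
$\phi$ conditioned on $\{\pi\in S:\hat\pi=y\}$. For a table $H$, write
$\underline H(\pi)=\min_QH(\hat\pi,Q)$ for $\pi\in S$, and define
\[
(\mathcal TH)(y,Q)=\sum_{\pi\in S}\phi_y(\pi)\bigl[c(\pi,Q)+\beta K\underline H(\pi,Q)\bigr].
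\]
Minima and averages do not increase distances in the maximum norm. Hence
$\mathcal T$ is a $\beta$-contraction. Let $H^*$ be its fixed point.

\emph{Convergence.} Once $\pi_t\in S$, the triples $(\pi_t,Q_t,\pi_{t+1})$ form
an irreducible countable chain. It has an invariant distribution, under which
$\pi_t\sim\phi$ and $Q_t$ is uniform and independent of $\pi_t$. Fix
$(y,Q)\in R\times\cQ$. By the strong law, the times $t_1<t_2<\cdots$ at which
$(\hat\pi_t,Q_t)=(y,Q)$ have positive density, and almost surely
\begin{equation}\label{eq:slln}
\frac1{k+1}\sum_{j=1}^k\bigl[c(\pi_{t_j},Q)+\beta\underline{H^*}(\pi_{t_j+1})\bigr]
\longrightarrow(\mathcal TH^*)(y,Q)=H^*(y,Q).
\end{equation}
Here we ignore the finitely many terms with $\pi_{t_j}\notin S$, which do not
affect limits. On the other hand, \eqref{eq:Q} says that the entry $(y,Q)$ is a
running average: for $t_k<t\le t_{k+1}$,
\begin{equation}\label{eq:running}
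\sQ_t(y,Q)=\frac1{k+1}\sum_{j=1}^k
\Bigl[c(\pi_{t_j},Q)+\beta\min_{Q'}\sQ_{t_j}(\hat\pi_{t_j+1},Q')\Bigr].
\end{equation}
By induction $0\le\sQ_t\le L$, so $e=\limsup_t\|\sQ_t-H^*\|$ is finite. The $j$th
terms of \eqref{eq:slln} and \eqref{eq:running} differ by at most
$\beta\|\sQ_{t_j}-H^*\|$. Therefore
$\limsup_t|\sQ_t(y,Q)-H^*(y,Q)|\le\beta e$. Maximizing over the finitely many
pairs $(y,Q)$ gives $e\le\beta e$. Thus $e=0$, and $\sQ_t\to H^*$.

\emph{Error.} By Lemma~\ref{lem:value}, $\underline W(\pi)=V(\hat\pi)$ is within
$\rho$ of $V(\pi)$. Hence $c(\pi,Q)+\beta K\underline W(\pi,Q)$ is within
$\beta\rho$ of $W(\pi,Q)$, and so within $(1+\beta)\rho$ of $W(\hat\pi,Q)$.
Averaging over $\phi_y$ gives $\|\mathcal TW-W\|\le(1+\beta)\rho$. Therefore
\[
\|H^*-W\|\le\|\mathcal TH^*-\mathcal TW\|+\|\mathcal TW-W\|
\le\beta\|H^*-W\|+(1+\beta)\rho,
\]
which is the stated bound.
\end{IEEEproof}

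\section{Proofs of Main Results}\label{sec:proofs}

Fix a training run on which the almost sure conclusions of
Lemmas~\ref{lem:regen} and~\ref{lem:learn} hold. Let $\gamma=\gamma_{\beta,n}$
satisfy \eqref{eq:policy}. From now on, $\pi_t$ denotes the belief when $\gamma$
is used on a source started from $\pi_0=\zeta$.

By Lemma~\ref{lem:regen}(ii), $\tilde\pi_t\in R$. Lemmas~\ref{lem:value}
and~\ref{lem:learn} then give, for every $Q$,
\[
|\sQ^*(\tilde\pi_t,Q)-W(\pi_t,Q)|\le\frac{1+\beta}{1-\beta}\,\rho+\rho=\frac{2\rho}{1-\beta}.
\]
Since $\gamma(\pi_t)$ minimizes $\sQ^*(\tilde\pi_t,\cdot)$ and $V(\pi_t)$ is the
minimum of $W(\pi_t,\cdot)$, it follows that
\[
W\bigl(\pi_t,\gamma(\pi_t)\bigr)\le V(\pi_t)+\eta,
\qquad\text{where }\eta=\frac{4\rho}{1-\beta}=\frac{2mD}{n(1-\beta)^2}.
\]
Let $c_t=\E\,c(\pi_t,\gamma(\pi_t))$ be the expected distortion at time $t$, and
let $b_t=\E\,V(\pi_t)\in[0,L]$. Taking expectations gives
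\begin{equation}\label{eq:key}
c_t+\beta b_{t+1}\le b_t+\eta\qquad(t\ge0).
\end{equation}
Both theorems follow by summing this inequality.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:disc}]
Convergence was shown in Lemma~\ref{lem:learn}. Multiply \eqref{eq:key} by
$\beta^t$ and sum over $t\ge0$. The terms in $b_t$ telescope, leaving
$J_\beta(\zeta,\gamma)\le b_0+\eta/(1-\beta)$, and $b_0=J^*_\beta(\zeta)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:avg}]
The mean of $\pi_t$ is the law of $X_t$, which is $\zeta$. Since $V$ is concave,
Jensen's inequality gives $b_t\le V(\zeta)$ for all $t$. Hence \eqref{eq:key}
implies
\[
c_t\le(b_t-b_{t+1})+(1-\beta)V(\zeta)+\eta.
\]
Averaging over $t<T$ and letting $T\to\infty$, we obtain
\begin{equation}\label{eq:avg}
J(\zeta,\gamma)\le(1-\beta)J^*_\beta(\zeta)+\eta.
\end{equation}

It remains to apply the classical comparison of Abel and Ces\`aro means. Take any
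encoder--decoder pair, with $X_0\sim\zeta$, and let $a_T$ be its expected
distortion averaged over the first $T$ symbols. Then
\[
(1-\beta)J^*_\beta(\zeta)\le(1-\beta)\sum_{t\ge0}\beta^t\,\E\,d(X_t,\hat X_t)
=\sum_{T\ge1}(1-\beta)^2T\beta^{T-1}a_T.
\]
The weights of the $a_T$ sum to one, and each tends to zero as $\beta\uparrow1$.
So the upper limit of the right side is at most $\limsup_Ta_T$. Taking the
infimum over all pairs gives
\[
\limsup_{\beta\uparrow1}\,(1-\beta)J^*_\beta(\zeta)\le J^*(\zeta).
\]
Choose $\beta_0$ so that $(1-\beta)J^*_\beta(\zeta)\le J^*(\zeta)+\epsilon/2$ for
all $\beta\in(\beta_0,1)$. The condition on $n$ makes $\eta\le\epsilon/2$, and
\eqref{eq:avg} completes the proof.
\end{IEEEproof}

\emph{Remark:} If $M=1$ there is only one encoder and one quantizer $Q$, so the
distortion bounds are trivial. The tables still converge. Indeed,
$\pi_t=\pi_0P^t\to\zeta$, so the left side of \eqref{eq:slln} tends to $H^*(y,Q)$
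for the constant table $H^*\equiv c(\zeta,Q)/(1-\beta)$. The argument giving
$e\le\beta e$ then applies unchanged.

\section{Conclusion}

The near-optimality of the codes learned by Algorithm~1 follows from the
regeneration of the belief during training and from the representation of the
discounted value as an infimum of linear functions. The regeneration argument
relies on the finite alphabet and the noiseless channel. It does not extend as it
stands to continuous sources or to general noisy channels, where a single
observation need not identify the source symbol.

\appendices
\section{The Convention on Ties}

The following example shows that Theorem~\ref{thm:avg} would be false if
$\tilde\pi$ in \eqref{eq:policy} could be an arbitrary nearest neighbor. Take
$\X=\hat\X=\{1,2,3\}$, $M=2$, Hamming distortion, and
\[
P=\frac1{30}\begin{pmatrix}10&7&13\\10&11&9\\10&12&8\end{pmatrix}.
\]
Then $\zeta$ is uniform. Row $x$ of $P$ is $\zeta+s_xu$, where $u=(0,1,-1)$ and
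$(s_1,s_2,s_3)=(-3,1,2)/30$. Let $\Lambda=\{\zeta+su:0<|s|\le1/10\}$.

The set $\Lambda$ is closed under updates. Indeed, for $\pi=\zeta+su\in\Lambda$
and nonempty $A$ we have $F(\pi,A)=\zeta+s'u$, where $|s'|\le1/10$ and
\[
\pi(A)\,s'=\frac13\sum_{x\in A}s_x+s\bigl(s_2\mathbf 1_{\{2\in A\}}-s_3\mathbf 1_{\{3\in A\}}\bigr).
\]
If $A\ne\X$, the first term has absolute value at least $1/90$ and the second at
most $1/150$. If $A=\X$, then $s'=-s/30$. In both cases $s'\ne0$.

For $n=3k+1$, the point $y=(k+1,k,k)/n$ is one of the three nearest neighbors of
$\zeta$. It is not a nearest neighbor of any $\pi\in\Lambda$, because some
coordinate of $\pi$ exceeds the first, and exchanging the two corresponding
coordinates of $y$ reduces the distance. If training starts from a row of $P$,
then $y$ is never visited and $\sQ^*(y,\cdot)\equiv0$. A rule that sends $\zeta$
to $y$ therefore allows a constant quantizer as the minimizer at $\zeta$. The
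belief then stays at $\zeta$ forever, and the average distortion is $2/3$ for
every $\beta$ and every such $n$. However, a memoryless code achieves $1/3$.

\begin{thebibliography}{99}

\bibitem{CLY} L. Cregg, T. Linder, and S. Y\"uksel, ``Reinforcement learning for
near-optimal design of zero-delay codes for Markov sources,'' arXiv:2311.12609.

\bibitem{Wit} H. S. Witsenhausen, ``On the structure of real-time source
coders,'' \emph{Bell Syst. Tech. J.}, vol.~58, 1979.

\bibitem{WV} J. C. Walrand and P. Varaiya, ``Optimal causal coding-decoding
problems,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, 1983.

\bibitem{WLY} R. G. Wood, T. Linder, and S. Y\"uksel, ``Optimal zero delay coding
of Markov sources: Stationary and finite memory codes,'' \emph{IEEE Trans. Inf.
Theory}, vol.~63, 2017; arXiv:1606.09135.

\bibitem{KSY} A. D. Kara, N. Saldi, and S. Y\"uksel, ``Q-learning for MDPs with
general spaces: Convergence and near optimality via quantization under weak
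continuity,'' \emph{J. Mach. Learn. Res.}, vol.~24, 2023.

\bibitem{CAY} L. Cregg, F. Alajaji, and S. Y\"uksel, ``Sliding window codes:
Near-optimality and Q-learning for zero-delay coding,'' arXiv:2310.06742.

\bibitem{HCY} E. Hubbard, L. Cregg, and S. Y\"uksel, ``Reinforcement learning for
jointly optimal coding and control policies for a controlled Markovian system
over a communication channel,'' arXiv:2411.13884.

\bibitem{KY} A. D. Kara and S. Y\"uksel, ``Q-learning for stochastic control
under general information structures and non-Markovian environments,''
arXiv:2311.00123.

\bibitem{DKY} Y. E. Demirci, A. D. Kara, and S. Y\"uksel, ``Average cost
optimality of partially observed MDPs: Contraction of nonlinear filters and
existence of optimal solutions and approximations,'' \emph{SIAM J. Control
Optim.}, vol.~62, 2024; arXiv:2312.14111.

\bibitem{SS} R. D. Smallwood and E. J. Sondik, ``The optimal control of partially
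observable Markov processes over a finite horizon,'' \emph{Oper. Res.}, vol.~21,
1973.

\bibitem{HM} G. Han and B. Marcus, ``Analyticity of entropy rate of hidden Markov
chains,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.

\bibitem{KR} F. Kochman and J. Reeds, ``A simple proof of Kaijser's unique
ergodicity result for hidden Markov $\alpha$-chains,'' \emph{Ann. Appl. Probab.},
vol.~16, 2006; arXiv:math/0702248.

\bibitem{SJJ} S. P. Singh, T. Jaakkola, and M. I. Jordan, ``Learning without
state-estimation in partially observable Markovian decision processes,'' in
\emph{Proc. Int. Conf. Machine Learning}, 1994.

\bibitem{TVR} J. N. Tsitsiklis and B. Van Roy, ``Feature-based methods for large
scale dynamic programming,'' \emph{Mach. Learn.}, vol.~22, 1996.

\bibitem{SY} S. P. Singh and R. C. Yee, ``An upper bound on the loss from
approximate optimal-value functions,'' \emph{Mach. Learn.}, vol.~16, 1994.

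\bibitem{Hsu} S.-P. Hsu, ``Coupled projective accessibility for average-cost
POMDPs,'' arXiv:2612.09528.

\bibitem{Norris} J. R. Norris, \emph{Markov Chains}. Cambridge University Press,
1997.

\end{thebibliography}
\end{document}
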